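\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\mathrm{Ric}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title{Sharp Steklov estimates and compactness theorems for manifolds
with convex boundary under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Riemannian manifolds with convex boundary whose curvature is controlled only by a lower Ricci bound. Escobar's conjecture on the first Steklov eigenvalue was disproved in 2026. We show that it becomes true, in every dimension and under its original hypotheses, once the boundary measure is weighted by the normal derivative of the torsion function. Equality holds only for Euclidean balls. We also prove that a complete manifold with $\Ric\geq-(n-1)$ and boundary principal curvatures at least $c>1$ is compact, with an explicit diameter bound. The threshold $1$ is optimal, and the result answers a question of X.~Wang. The proofs rest on
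(i) an integral identity for a non-gradient vector field tangent to the boundary, and
(ii) a second variation inequality on a spacelike level set in the Lorentzian cone over the manifold.
\end{abstract}

\section{Introduction}

The objects of this paper are connected Riemannian manifolds $(M^n,g)$, $n\geq2$, with smooth nonempty boundary $\Sigma$, such that
\begin{align}\label{eq:class}
\Ric\geq-(n-1)\kappa^2\quad\text{in }M,\qquad \II\geq c>0\quad\text{on }\Sigma .
\end{align}
Here $\kappa\geq0$, $\nu$ is the outward unit normal, and $\II(X,Y)=\ip{\nabla_X\nu}{Y}$. We write $H=\tr\II$. The model spaces are the geodesic balls of Euclidean and hyperbolic space.

For compact $M$, let $\sigma_1$ be the first nonzero eigenvalue of the Steklov problem
\begin{align*}
\Delta f=0\quad\text{in }M,\qquad \partial_\nu f=\sigma f\quad\text{on }\Sigma .
\end{align*}
Suppose $\kappa=0$. Payne \cite{Pay} proved $\sigma_1\geq c$ for plane domains. Escobar \cite{Esc97} extended this to surfaces and obtained
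\begin{align*}
\sigma_1>\frac c2\qquad\text{for }n\geq3 .
\end{align*}
In \cite{Esc99} he conjectured that $\sigma_1\geq c$ in all dimensions, with equality only for the Euclidean ball of radius $1/c$. Xia and Xiong \cite{XX} confirmed this when the sectional curvature is nonnegative. Duncan and Kumar \cite{DK} and Liu and Yang \cite{LY} improved the constant $c/2$ in terms of additional data, such as the geometry of a collar or a sectional curvature bound.

The conjecture itself is false. Counterexamples were found recently by Sun, Wang and Wang \cite{SWW} and by Girouard and H\'eli\`ere \cite{GH}. For related counterexamples see \cite{JS,LZ}. This leaves the following problem.

\medskip
\emph{Is there a form of Escobar's inequality which holds under $\Ric\geq0$ and $\II\geq c$ alone, and which is an equality exactly for the ball?}
\medskip

The second problem concerns the size of $M$. M.~Li \cite{Li} conjectured that a complete manifold satisfying \eqref{eq:class} with $\kappa=0$ is compact. This was proved by Yan and Zhu \cite{YZ}, and another proof was given by Fujitani \cite{Fuj}. The argument in \cite{YZ} is by contradiction and gives no bound for the size of $M$. For $\kappa=1$ and compact $M$, X.~Wang \cite[Section 3]{Wan} observed that $H^1(M;\mathbb R)=0$ provided
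\begin{align*}
\II>\frac{n-1}{\sqrt{2(n-2)}} .
\end{align*}
He asked whether this constant is sharp, and expected $\II>1$ to suffice. Passing to the universal cover, one sees that his question is contained in the next one.

\medskip
\emph{Is every complete manifold satisfying \eqref{eq:class} with $c>\kappa$ compact?}
\medskip

\emph{We answer both questions affirmatively in every dimension $n\geq2$. The sharp Steklov inequality is Theorem \ref{thm:escobar}, and the compactness theorem is Theorem \ref{thm:compact}.}

\medskip
The two problems share a difficulty. Boundary convexity is usually carried into the interior by the Hessian of the distance to $\Sigma$, as in \cite{XX}, and a Ricci bound controls only the trace of that Hessian. We use instead the solutions of
\begin{align*}
\Delta u=n\qquad\text{and}\qquad \Delta V=nV
\end{align*}
which are constant on $\Sigma$. Both are classical. The first appears in the work of Weinberger \cite{Wei} and Reilly \cite{Rei}, and the subharmonicity of $\abs{\nabla u}^2-2u$ is Weinberger's idea. The second, together with the subharmonicity of $\abs{\nabla V}^2-V^2$, was used by Lee \cite{Lee} on conformally compact Einstein manifolds. What is new here is a way of using these functions that needs no bound on their Hessians.

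We do not determine the best constant in the unweighted Steklov inequality. Nor do we settle Wang's conjecture \cite[Conjecture 2]{Wan} on the area of $\Sigma$.

\section{Main results and ideas of proof}

\begin{defn}
Let $M$ be compact. The \emph{torsion function} $u$ and the \emph{torsion flux} $\mu$ are defined by
\begin{align}\label{eq:torsion}
\Delta u=n\quad\text{in }M,\qquad u=0\quad\text{on }\Sigma,\qquad \mu=\partial_\nu u .
\end{align}
We denote by $\tau_1$ the first nonzero eigenvalue of
\begin{align}\label{eq:weighted}
\Delta f=0\quad\text{in }M,\qquad\partial_\nu f=\tau\mu f\quad\text{on }\Sigma .
\end{align}
\end{defn}

By the maximum principle and the Hopf lemma, $u<0$ in the interior and $\mu>0$. Hence $\tau_1$ is positive, has a smooth eigenfunction, and is the best constant in
\begin{align}\label{eq:rayleigh}
\int_M\abs{\nabla f}^2\geq\tau_1\min_{b\in\mathbb R}\int_\Sigma(f-b)^2\mu,\qquad f\in H^1(M).
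\end{align}
On the unit ball $\mu\equiv1$, so \eqref{eq:weighted} is the usual Steklov problem there. With the normalization $c=1$, our first result reads as follows.

\begin{theorem}\label{thm:escobar}
Let $M^n$ be compact with $\Ric\geq0$ and $\II\geq1$. Then $\tau_1\geq1$. Equality holds if and only if $M$ is isometric to the Euclidean unit ball.
\end{theorem}

We deduce it from a scale invariant statement.

\begin{theorem}\label{thm:general}
Let $M^n$ be compact with $\Ric\geq0$ and $\II>0$. Let $k_1(x)$ be the least principal curvature at $x\in\Sigma$. Then
\begin{align*}
\tau_1\geq\Lambda:=\min_\Sigma\frac{k_1}{\mu},
\end{align*}
with equality if and only if $M$ is isometric to a Euclidean ball.
\end{theorem}

This gives sharp bounds for the ordinary eigenvalue $\sigma_1$ as well. The \emph{rolling radius} $r(M)$ is the supremum of all $r$ such that for every $x\in\Sigma$ there is a point $p$ with $d(p,x)=d(p,\Sigma)=r$.

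\begin{cor}\label{cor:sigma}
Let $M^n$ be compact with $\Ric\geq0$, $\II\geq c>0$ and $H\geq(n-1)h$, where $h\geq c$. Then
\begin{align}\label{eq:sigma}
\sigma_1\geq c\,\frac{\min_\Sigma\mu}{\max_\Sigma\mu}
\qquad\text{and}\qquad
\sigma_1\geq c\,h\,r(M).
\end{align}
In either inequality, equality holds if and only if $M$ is the Euclidean ball of radius $1/c$.
\end{cor}

In particular, Escobar's conjecture is true whenever $\mu$ is constant. This covers every manifold whose isometry group acts transitively on the boundary.

The idea is to use the method of vector fields, which goes back to Obata \cite{Oba}. Escobar's bound $c/2$ comes from Reilly's formula for the field $\nabla f$. We integrate the Bochner formula for
\begin{align*}
X=\nabla f-\tau f\nabla u
\end{align*}
instead. The boundary condition in \eqref{eq:weighted} says exactly that $X$ is tangent to $\Sigma$. The field $X$ is not a gradient, but $\nabla X$ differs from a symmetric endomorphism by one of rank one. The square of this rank one part cancels in $(\Div X)^2-\tr((\nabla X)^2)$, and the remaining terms are divergences or have the right sign.

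We turn to compactness. Completeness always means completeness as a metric space.

\begin{theorem}\label{thm:compact}
Let $M^n$ be complete with $\Ric\geq-(n-1)$ and $\II\geq c>1$. Then $M$ is compact and $\pi_1(M)$ is finite. In particular $H^1(M;\mathbb R)=0$.
\end{theorem}

This is the case $\kappa=1$, $h=c$ of the next theorem, in which large mean curvature may compensate for weak convexity.

\begin{theorem}\label{thm:diameter}
Let $M^n$ be complete with
\begin{align*}
\Ric\geq-(n-1)\kappa^2,\qquad\II\geq c,\qquad H\geq(n-1)h,
\end{align*}
where $\kappa\geq0$ and $h\geq c>0$. If $ch>\kappa^2$, then $M$ is compact, $\pi_1(M)$ is finite, and
\begin{align}\label{eq:diameter}
\diam M\leq\pi\sqrt{\frac n{n-1}}\;\frac{h^2}{(h^2-a^2)\sqrt{a^2-\kappa^2}}
\qquad\text{for every }a\in\bigl(\kappa,\sqrt{ch}\bigr).
\end{align}
\end{theorem}

Taking $\kappa=0$, $h=c$ and $a=c/\sqrt3$ gives an effective form of the theorem of Yan and Zhu:
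\begin{align*}
\diam M\leq\frac{3\sqrt3\,\pi}{2c}\sqrt{\frac n{n-1}} .
\end{align*}

\begin{rem}\rm
A horoball in $\mathbb H^n$ is noncompact and has $c=h=\kappa=1$. So the strict inequalities in Theorems \ref{thm:compact} and \ref{thm:diameter} cannot be relaxed. The tube of radius $t$ about a geodesic in $\mathbb H^n$ is also noncompact. It has $c=\tanh t$ and $ch=(n-2+\tanh^2t)/(n-1)$. Thus for each fixed $c<1=\kappa$ the condition $ch>\kappa^2$ is asymptotically sharp as $n\to\infty$.
\end{rem}

To prove Theorem \ref{thm:diameter} we rescale so that $a=1$ and solve $\Delta V=nV$ with $V=1$ on $\Sigma$. The function $sV$ then solves the wave equation on the Lorentzian cone $-ds^2+s^2g$. A gradient estimate shows that its level set $\{sV=1\}$ is spacelike, is bi-Lipschitz to $M$, and has convex boundary. We run Myers' argument on this level set. We have no bound for its Ricci curvature, but none is needed. Test fields can be made tangent to it by adding multiples of the position field. That field annihilates both the curvature tensor and the Hessian of $sV$, and it is timelike, so the correction costs nothing.

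Section 3 contains the integral identity and the second variation inequality. Section 4 contains the gradient estimates for $u$ and $V$. The theorems are proved in Section 5, and a maximum principle used in Section 4 is proved in the appendix.

\section{Basic formulas and inequalities}

For a vector field $X$, let $\nabla X$ denote the endomorphism $Y\mapsto\nabla_YX$. We use the Bochner formula
\begin{align}\label{eq:bochner}
\Div(\nabla_XX)=\tr\bigl((\nabla X)^2\bigr)+\ip{\nabla\Div X}{X}+\Ric(X,X),
\end{align}
see for instance \cite[Lemma 3.1]{HSW}. If $X$ is tangent to $\Sigma$, then $\ip{\nabla_XX}{\nu}=-\II(X,X)$. For compact $M$, the divergence theorem applied to $\nabla_XX-(\Div X)X$ therefore gives
\begin{align}\label{eq:reilly}
\int_M\Bigl((\Div X)^2-\tr\bigl((\nabla X)^2\bigr)-\Ric(X,X)\Bigr)=\int_\Sigma\II(X,X).
\end{align}

With $u$ and $\mu$ as in \eqref{eq:torsion}, put
\begin{align*}
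R=\max_\Sigma\mu,\qquad E=\nabla^2u-g,\qquad q=R^2+2u-\abs{\nabla u}^2 .
\end{align*}
Then $E$ is trace free, and
\begin{align}\label{eq:q}
\nabla q=-2E(\nabla u),\qquad
\Delta q=-2\abs{E}^2-2\Ric(\nabla u,\nabla u),\qquad
q|_\Sigma=R^2-\mu^2 .
\end{align}
The following identity needs no curvature assumption.

\begin{lem}\label{lem:identity}
Let $M$ be compact and let $f$ solve \eqref{eq:weighted}. Set $X=\nabla f-\tau f\nabla u$ and $B=\nabla^2f-\tau fE$. Then
\begin{align}\label{eq:identity}
\begin{split}
&\int_M\Bigl(\abs{B}^2+\Ric(X,X)+\tau^2q\abs{\nabla f}^2\Bigr)
+\int_\Sigma\Bigl(\II(\nabla^\Sigma f,\nabla^\Sigma f)-\tau\mu\abs{\nabla^\Sigma f}^2\Bigr)\\
&\qquad=\tau^2(\tau R^2-1)\int_\Sigma f^2\mu .
\end{split}
\end{align}
\end{lem}

\begin{proof}
Write $C=\ip{\nabla f}{\nabla u}$. For every vector $Y$,
\begin{align*}
\nabla_YX=B(Y)-\tau fY-\tau\ip{\nabla f}{Y}\nabla u .
\end{align*}
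Since $B$ is symmetric and trace free,
\begin{align*}
\Div X&=-\tau(nf+C),\\
\tr\bigl((\nabla X)^2\bigr)&=\abs{B}^2+n\tau^2f^2+2\tau^2fC+\tau^2C^2-2\tau B(\nabla f,\nabla u).
\end{align*}
The terms in $C^2$ cancel, and we get
\begin{align}\label{eq:cancel}
(\Div X)^2-\tr\bigl((\nabla X)^2\bigr)
=-\abs{B}^2+(n-1)\tau^2(nf^2+2fC)+2\tau B(\nabla f,\nabla u).
\end{align}
Now $nf^2+2fC=\Div(f^2\nabla u)$. By \eqref{eq:q} and $\Delta f=0$,
\begin{align*}
2B(\nabla f,\nabla u)
&=\ip{\nabla u}{\nabla\abs{\nabla f}^2}+\tau f\ip{\nabla q}{\nabla f}\\
&=\Div\bigl(\abs{\nabla f}^2\nabla u-nf\nabla f+\tau qf\nabla f\bigr)-\tau q\abs{\nabla f}^2 .
\end{align*}
Hence \eqref{eq:cancel} becomes
\begin{align}\label{eq:pointwise}
(\Div X)^2-\tr\bigl((\nabla X)^2\bigr)=-\abs{B}^2-\tau^2q\abs{\nabla f}^2+\Div Z,
\end{align}
where
\begin{align*}
Z=(n-1)\tau^2f^2\nabla u+\tau\abs{\nabla f}^2\nabla u-n\tau f\nabla f+\tau^2qf\nabla f .
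\end{align*}
On $\Sigma$ we have $\nabla u=\mu\nu$ and $\nabla f=\nabla^\Sigma f+\tau\mu f\nu$. Thus $X=\nabla^\Sigma f$ there, and
\begin{align*}
\ip{Z}{\nu}
&=\tau\mu\abs{\nabla^\Sigma f}^2+\Bigl((n-1)\tau^2+\tau^3\mu^2-n\tau^2+\tau^3(R^2-\mu^2)\Bigr)\mu f^2\\
&=\tau\mu\abs{\nabla^\Sigma f}^2+\tau^2(\tau R^2-1)\mu f^2 .
\end{align*}
Substituting \eqref{eq:pointwise} into \eqref{eq:reilly} gives \eqref{eq:identity}.
\end{proof}

Next comes the second variation inequality.

\begin{lem}\label{lem:index}
Let $V$ be a smooth positive function on $M$ with $\Delta V=nV$ and $\abs{\nabla V}<V$. Put $z=1/V$. Then
\begin{align*}
\hat g=z^2g-dz\otimes dz
\end{align*}
is a Riemannian metric. Let $y:[0,L]\to M\setminus\Sigma$ be a minimizing $\hat g$-geodesic of unit $\hat g$-speed. Then every smooth function $\chi$ with $\chi(0)=\chi(L)=0$ satisfies
\begin{align}\label{eq:index}
\int_0^L\chi^2\bigl(\Ric_g+(n-1)g\bigr)(\dot y,\dot y)\,dt\leq n\int_0^L\dot\chi^2\,dt .
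\end{align}
\end{lem}

\begin{proof}
The tensor $\hat g$ is positive definite because $\abs{\nabla z}<z$.

Equip $(0,\infty)\times M$ with the metric $G=-ds^2+s^2g$, and let $\mathbf x=s\partial_s$ be the position field. For vector fields $Y,Y'$ on $M$, the Levi-Civita connection $D$ of $G$ is given by
\begin{align}\label{eq:connection}
D_{\partial_s}\partial_s=0,\qquad
D_{\partial_s}Y=D_Y\partial_s=\frac Ys,\qquad
D_YY'=\nabla_YY'+s\,g(Y,Y')\partial_s .
\end{align}
In particular $D\mathbf x=\mathrm{id}$. So the curvature tensor $R^G$ vanishes whenever one of its arguments is $\mathbf x$. The warped product formulas give
\begin{align}\label{eq:cone-ricci}
\Ric_G(Y,Y')=\Ric_g(Y,Y')+(n-1)g(Y,Y').
\end{align}
For the function $\Phi=sV$, \eqref{eq:connection} yields
\begin{align}\label{eq:cone-hessian}
d\Phi(\mathbf x)=\Phi,\qquad D^2\Phi(\mathbf x,\cdot)=0,\qquad
D^2\Phi(Y,Y')=s(\nabla^2V-Vg)(Y,Y').
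\end{align}

The level set $N=\{\Phi=1\}$ is the graph $s=z$, and its induced metric is $\hat g$. Let $\gamma(t)=(s(t),y(t))$ be the lift of $y$ to $N$. Since $\gamma$ is a geodesic of $N$, we have $D_t\dot\gamma=\lambda D\Phi$ for some function $\lambda(t)$.

Let $\gamma_\varepsilon$ be a variation of $\gamma$ inside $N$ with fixed endpoints. Put $J=\partial_\varepsilon\gamma_\varepsilon$ and $A=D_\varepsilon\partial_\varepsilon\gamma_\varepsilon$ at $\varepsilon=0$. The second derivative of length, computed in the cone, is
\begin{align*}
\int_0^L\Bigl(G(D_tJ,D_tJ)-G(D_tJ,\dot\gamma)^2-R^G(J,\dot\gamma,\dot\gamma,J)-G(A,D_t\dot\gamma)\Bigr)dt .
\end{align*}
Differentiating $\Phi(\gamma_\varepsilon)=1$ twice gives $G(A,D\Phi)=-D^2\Phi(J,J)$. As $\gamma$ minimizes in $N$,
\begin{align}\label{eq:second}
0\leq\int_0^L\Bigl(G(D_tJ,D_tJ)-G(D_tJ,\dot\gamma)^2-R^G(J,\dot\gamma,\dot\gamma,J)+\lambda D^2\Phi(J,J)\Bigr)dt
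\end{align}
for every field $J$ along $\gamma$ which is tangent to $N$ and vanishes at both ends.

Let $e_1,\dots,e_n$ be a $g$-orthonormal, $g$-parallel frame along $y$, and put $\bar e_i=e_i/s$. These fields are $G$-orthonormal and orthogonal to $\mathbf x$. By \eqref{eq:connection}, $D_t\bar e_i=g(\dot y,e_i)\partial_s$ is a multiple of $\mathbf x$. Define
\begin{align*}
J_i=\chi\bar e_i+\psi_i\mathbf x,\qquad\psi_i=-\chi\,d\Phi(\bar e_i).
\end{align*}
Since $d\Phi(\mathbf x)=1$ on $N$, each $J_i$ is admissible in \eqref{eq:second}. Because $D_t\mathbf x=\dot\gamma$,
\begin{align*}
D_tJ_i=W_i+\psi_i\dot\gamma,\qquad W_i=\dot\chi\bar e_i+b_i\mathbf x,
\end{align*}
for some functions $b_i$. The expression $G(W,W)-G(W,\dot\gamma)^2$ does not change when a multiple of the unit vector $\dot\gamma$ is added to $W$. Therefore
\begin{align}\label{eq:kinetic}
G(D_tJ_i,D_tJ_i)-G(D_tJ_i,\dot\gamma)^2\leq G(W_i,W_i)=\dot\chi^2-b_i^2s^2\leq\dot\chi^2 .
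\end{align}
The field $\mathbf x$ annihilates $R^G$ and $D^2\Phi$. So \eqref{eq:cone-ricci} and \eqref{eq:cone-hessian} give
\begin{align*}
\sum_{i=1}^nR^G(J_i,\dot\gamma,\dot\gamma,J_i)&=\chi^2\bigl(\Ric_g+(n-1)g\bigr)(\dot y,\dot y),\\
\sum_{i=1}^nD^2\Phi(J_i,J_i)&=\frac{\chi^2}{s}(\Delta V-nV)=0 .
\end{align*}
When we sum \eqref{eq:second} over $i$, the unknown function $\lambda$ drops out. Together with \eqref{eq:kinetic} this proves \eqref{eq:index}.
\end{proof}

We close the section with two standard facts.

\medskip
\noindent\textbf{Fact 1.} If $M$ is complete and $\II>0$, then closed bounded sets are compact. Any two points are joined by a minimizing geodesic, and it can meet $\Sigma$ only at its endpoints.

Indeed, shortest paths exist by the Hopf--Rinow theorem for length spaces. Near a boundary point, extend $M$ slightly and let $d$ be the signed distance to $\Sigma$, positive in $M$. For large $K$ the local defining function $-d+Kd^2$ is strictly convex. Hence a short geodesic with endpoints in $M$ lies in $M\setminus\Sigma$ apart from its endpoints.

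\medskip
\noindent\textbf{Fact 2} (Kasue \cite{Kas82,Kas83}, see also \cite{Li}). Let $M$ be complete with $\Ric\geq-(n-1)\kappa^2$ and $H\geq(n-1)h$, where $h>\kappa>0$. Define $\rho_\kappa$ by $\kappa\coth(\kappa\rho_\kappa)=h$, and let $d=d(\cdot,\Sigma)$. Then $d\leq\rho_\kappa$, and in the sense of distributions
\begin{align*}
\Delta d\leq-(n-1)\kappa\coth\bigl(\kappa(\rho_\kappa-d)\bigr)\qquad\text{on }\{0<d<\rho_\kappa\}.
\end{align*}
Note that $\rho_\kappa$ is strictly increasing in $\kappa$.

\section{Gradient estimates}

We start with the torsion function. The argument is Weinberger's \cite{Wei}.

\begin{lem}\label{lem:torsion}
Let $M$ be compact with $\Ric\geq0$ and $\II>0$.
\begin{enumerate}
\item[(a)] We have $q\geq0$. If $q$ vanishes at an interior point, then $M$ is isometric to the Euclidean ball of radius $R$.
\item[(b)] If $\mu(x_0)=R$, then $H(x_0)R\leq n-1$.
\item[(c)] We have $\mu\geq r(M)$ on $\Sigma$.
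\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:q}, $q$ is superharmonic and nonnegative on $\Sigma$, so $q\geq0$. If $q$ has an interior zero, then $q\equiv0$, and \eqref{eq:q} gives $\nabla^2u=g$. Let $p$ be a minimum point of $u$. From $q(p)=0$ we get $u(p)=-R^2/2$, so $u=(t^2-R^2)/2$ along every unit speed geodesic from $p$. Each such geodesic reaches $\Sigma$ at time $R$. By Fact 1, $u=(d(p,\cdot)^2-R^2)/2$ on $M$, so these geodesics are minimizing up to time $R$. In polar coordinates $g=dt^2+g_t$, and the equation $\nabla^2u=g$ reads $t\,\partial_tg_t=2g_t$. Thus $g_t=t^2g_{\mathbb S^{n-1}}$.

(b) The function $q$ attains its minimum $0$ at $x_0$, so $\partial_\nu q(x_0)\leq0$. On $\Sigma$ we have $n=\Delta u=\nabla^2u(\nu,\nu)+H\mu$. Hence
\begin{align*}
\partial_\nu q=-2\mu E(\nu,\nu)=-2\mu(n-1-H\mu),
\end{align*}
and (b) follows.

(c) Let $x\in\Sigma$ and $d(p,x)=d(p,\Sigma)=r$. On $B_r(p)$ the function $\psi=(d(p,\cdot)^2-r^2)/2$ satisfies $\Delta\psi\leq n=\Delta u$ by Laplacian comparison. On the boundary of this ball $u\leq0=\psi$, so $u\leq\psi$ inside. The minimizing geodesic from $x$ to $p$ starts in the direction $-\nu$, and along it $u\leq-rt+t^2/2$. Differentiating at $t=0$ gives $\mu(x)\geq r$.
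\end{proof}

In the next lemma $M$ may be noncompact.

\begin{lem}\label{lem:V}
Let $M$ be complete with $\Ric\geq-(n-1)\kappa^2$, $\II>0$ and $H\geq(n-1)h$, where $0\leq\kappa<1<h$. Put $\delta=\sqrt{1-h^{-2}}$. Then there is $V\in C^\infty(M)$ with
\begin{align*}
\Delta V=nV,\quad\delta\leq V\leq1\quad\text{in }M,\qquad
V=1,\quad0\leq\partial_\nu V\leq\frac1h\quad\text{on }\Sigma,
\end{align*}
and
\begin{align}\label{eq:gradient}
\abs{\nabla V}^2\leq V^2-\delta^2 .
\end{align}
\end{lem}

\begin{proof}
We proceed in three steps.

\medskip
\textbf{Step 1. Existence.} Define $\rho$ by $\coth\rho=h$, so that $\delta=1/\cosh\rho$. Fact 2, used with a curvature constant in $(\kappa,1)$, gives $d<\rho$. Used with the constant $1$, it shows that
\begin{align*}
\psi=\frac{\cosh(\rho-d)}{\cosh\rho}
\end{align*}
satisfies $\Delta\psi\geq n\psi$ weakly in the interior. Also $\delta\leq\psi\leq1$.

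Exhaust $M$ by compact Lipschitz domains $\Omega_j$, so that each compact subset of $M$ lies in $\Omega_j$ for large $j$. Solve $\Delta V_j=nV_j$ in $\Omega_j$ with $V_j=1$ on the whole boundary of $\Omega_j$. The comparison principle gives $\psi\leq V_j\leq1$. By interior and boundary Schauder estimates, a subsequence converges smoothly on compact subsets of $M$ to a solution $V$ with $\psi\leq V\leq1$. On $\Sigma$ we have $V=\psi=1$, and therefore
\begin{align*}
0\leq\partial_\nu V\leq\partial_\nu\psi=\tanh\rho=\frac1h .
\end{align*}

\textbf{Step 2. The gradient is bounded.} We follow Yau \cite{Yau}. Let $\varphi=\ln V$ and $w=\abs{\nabla\varphi}^2$. Then $\Delta\varphi=n-w$, and the Bochner formula gives
\begin{align}\label{eq:yau}
\frac12\Delta w\geq\frac{(n-w)^2}{n}-\sqrt w\,\abs{\nabla w}-(n-1)w .
\end{align}
Suppose $\sup_Mw=\infty$. Since $w\leq1$ on $\Sigma$, Lemma \ref{lem:omori} applies to $F=-(1+w)^{-1/2}$. It provides interior points along which $w\to\infty$, $\abs{\nabla F}\to0$ and $\limsup\Delta F\leq0$. A direct computation shows
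\begin{align*}
\frac{\Delta w}{2(1+w)^2}=\frac{\Delta F}{\sqrt{1+w}}+3\abs{\nabla F}^2,\qquad
\frac{\sqrt w\,\abs{\nabla w}}{(1+w)^2}\leq2\abs{\nabla F}.
\end{align*}
Dividing \eqref{eq:yau} by $(1+w)^2$ and passing to the limit along these points, we get $0\geq1/n$. This contradiction shows that $\abs{\nabla V}$ is bounded.

\medskip
\textbf{Step 3. The sharp bound.} The function $P=\abs{\nabla V}^2-V^2$ is bounded by Step 2, and $P\leq-\delta^2$ on $\Sigma$. Moreover
\begin{align*}
\frac12\Delta P=\abs{\nabla^2V-Vg}^2+\bigl(\Ric+(n-1)g\bigr)(\nabla V,\nabla V)\geq0 .
\end{align*}
For $\varepsilon>0$ we thus have $\Delta(P+\varepsilon V)\geq n\varepsilon\delta>0$. By Lemma \ref{lem:omori},
\begin{align*}
\sup_M(P+\varepsilon V)=\sup_\Sigma(P+\varepsilon V)\leq-\delta^2+\varepsilon .
\end{align*}
Letting $\varepsilon\to0$ proves \eqref{eq:gradient}.
\end{proof}

\section{Eigenvalue estimates and compactness theorems}

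\begin{proof}[Proof of Theorem \ref{thm:general}]
At a point $x_0$ with $\mu(x_0)=R$ we have $H(x_0)\geq(n-1)\Lambda R$. So Lemma \ref{lem:torsion}(b) gives
\begin{align}\label{eq:LR}
\Lambda R^2\leq1 .
\end{align}
Suppose $\tau_1\leq\Lambda$, and apply Lemma \ref{lem:identity} to an eigenfunction $f$ with $\tau=\tau_1$. We have $\Ric\geq0$, $q\geq0$ and $\II\geq\Lambda\mu\geq\tau_1\mu$. Hence the three interior terms and the boundary integrand on the left of \eqref{eq:identity} are nonnegative. By \eqref{eq:LR} the right hand side is nonpositive, so all these terms vanish.

Since $\tau_1>0$ and $f|_\Sigma\not\equiv0$, we get $\tau_1=R^{-2}\geq\Lambda$, and thus $\tau_1=\Lambda$. We also get $q\abs{\nabla f}^2\equiv0$. As $f$ is not constant, $q$ has an interior zero, and $M$ is a Euclidean ball by Lemma \ref{lem:torsion}(a). So $\tau_1>\Lambda$ unless $M$ is a ball. On the ball of radius $R$ we have $\mu=R$ and $\tau_1=\Lambda=R^{-2}$.
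\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escobar}]
Since $H\geq n-1$, Lemma \ref{lem:torsion}(b) gives $\mu\leq1$. Hence $\tau_1\geq\Lambda\geq1$. If $\tau_1=1$, then $\tau_1=\Lambda$, so $M$ is a Euclidean ball, and its radius is $1$. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sigma}]
By \eqref{eq:rayleigh} and Theorem \ref{thm:general},
\begin{align*}
\sigma_1\geq\tau_1\min_\Sigma\mu\geq\Lambda\min_\Sigma\mu\geq\frac cR\min_\Sigma\mu .
\end{align*}
This is the first inequality in \eqref{eq:sigma}. Parts (b) and (c) of Lemma \ref{lem:torsion} give $1/R\geq h$ and $\min_\Sigma\mu\geq r(M)$, which imply the second. Equality in either one forces $\tau_1=\Lambda=c/R$, so $M$ is the Euclidean ball of radius $1/c$. On that ball $h=c$, and both sides of each inequality equal $c$.
\end{proof}

It remains to prove Theorem \ref{thm:diameter}, which contains Theorem \ref{thm:compact}.

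\begin{proof}[Proof of Theorem \ref{thm:diameter}]
Replacing $g$ by $a^2g$ divides $\kappa$, $c$ and $h$ by $a$, and \eqref{eq:diameter} is invariant under this scaling. So we may assume $a=1$. Then
\begin{align*}
\kappa<1,\qquad ch>1,\qquad h>1,
\end{align*}
where the last inequality uses $h\geq c$. Take $V$ and $\delta$ from Lemma \ref{lem:V}, and let $z=1/V$ and $\hat g=z^2g-dz\otimes dz$.

\medskip
\textbf{Step 1. The metric $\hat g$ is complete.} We have $1\leq z\leq1/\delta$. By \eqref{eq:gradient}, $\abs{\nabla z}^2\leq z^2(1-\delta^2z^2)$. Hence
\begin{align}\label{eq:bilip}
\delta^2g\leq\delta^2z^4g\leq\hat g\leq\delta^{-2}g .
\end{align}

\textbf{Step 2. The boundary is strictly convex for $\hat g$.} Near a boundary point use Fermi coordinates $(t,x^i)$ for $g$, with $\Sigma=\{t=0\}$ and $\partial_t=\nu$ there. Write $m=\partial_\nu V$. Along $\Sigma$ we have $z=1$, $\partial_iz=0$ and $\partial_tz=-m$. Therefore, along $\Sigma$,
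\begin{align*}
\hat g_{tt}=1-m^2,\qquad\hat g_{ti}=0,\qquad\partial_t\hat g_{ij}=2(\II_{ij}-mg_{ij}).
\end{align*}
So the second fundamental form of $\Sigma$ for $\hat g$ is
\begin{align*}
\widehat{\II}=\frac{\II-m\,g|_\Sigma}{\sqrt{1-m^2}} .
\end{align*}
It is positive definite because $m\leq1/h<c$.

\medskip
\textbf{Step 3. The diameter bound.} By Steps 1 and 2 and Fact 1, any two distinct interior points are joined by a minimizing $\hat g$-geodesic $y:[0,L]\to M\setminus\Sigma$. With unit speed, $z^2\abs{\dot y}_g^2=1+\dot z^2\geq1$, so $\abs{\dot y}_g\geq\delta$. Lemma \ref{lem:index} with $\chi(t)=\sin(\pi t/L)$ now gives
\begin{align*}
(n-1)(1-\kappa^2)\delta^2\leq\frac{n\pi^2}{L^2}.
\end{align*}
By \eqref{eq:bilip}, the $g$-distance between the two points is at most $L/\delta$. Interior points are dense, so
\begin{align*}
\diam M\leq\frac{\pi}{\delta^2}\sqrt{\frac{n}{(n-1)(1-\kappa^2)}} .
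\end{align*}
Since $\delta^2=1-h^{-2}$, this is \eqref{eq:diameter} with $a=1$. By Fact 1, $M$ is compact.

The universal cover of $M$ is complete, has nonempty boundary, and satisfies the same curvature hypotheses. It is therefore compact too, and $\pi_1(M)$ is finite.
\end{proof}

\appendix
\section{A maximum principle at infinity}

The following is the Omori--Yau principle \cite{Omo,Yau} for a manifold with convex boundary.

\begin{lem}\label{lem:omori}
Let $M$ be complete, with Ricci curvature bounded below and $\II>0$. Let $F\in C^2(M)$ satisfy $\sup_\Sigma F<\sup_MF<\infty$. Then there are interior points $x_j$ with
\begin{align*}
F(x_j)\to\sup_MF,\qquad\abs{\nabla F}(x_j)\to0,\qquad\limsup_{j\to\infty}\Delta F(x_j)\leq0 .
\end{align*}
\end{lem}

\begin{proof}
Fix an interior point $o$ and put $\zeta=\sqrt{1+d(o,\cdot)^2}$. By Fact 1, $\zeta$ is proper. So for each $\varepsilon>0$ the function $F-\varepsilon\zeta$ attains its maximum at some point $x_\varepsilon$. For every $x\in M$ we have $F(x_\varepsilon)\geq F(x)-\varepsilon\zeta(x)$. Hence $F(x_\varepsilon)\to\sup_MF$ as $\varepsilon\to0$, and $x_\varepsilon$ is an interior point for small $\varepsilon$.

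By Fact 1, a minimizing geodesic from $o$ to $x_\varepsilon$ stays in the interior. Laplacian comparison along it, in Calabi's barrier form \cite{Cal}, gives a smooth function $\tilde\zeta\geq\zeta$ near $x_\varepsilon$ such that
\begin{align*}
\tilde\zeta=\zeta,\qquad\abs{\nabla\tilde\zeta}\leq1,\qquad\Delta\tilde\zeta\leq C_0\qquad\text{at }x_\varepsilon .
\end{align*}
Here $C_0$ depends only on $n$ and the Ricci bound. If $x_\varepsilon=o$, we take $\tilde\zeta=\zeta$. The function $F-\varepsilon\tilde\zeta$ has a local maximum at $x_\varepsilon$, so $\abs{\nabla F}\leq\varepsilon$ and $\Delta F\leq C_0\varepsilon$ there. Taking $\varepsilon=1/j$ with $j$ large completes the proof.
\end{proof}

\end{document}
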